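\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{shapes.geometric}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\relk}{\mathtt{FinRel}_k}
\newcommand{\vectk}{\mathtt{FinVect}_k}
\newcommand{\Q}{\mathtt{Q}}
\newcommand{\Hm}{\mathtt{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\ca}{\mathord{\cap}}
\newcommand{\maps}{\colon}
\newcommand{\Define}[1]{\textbf{#1}}
\newcommand{\E}[1]{\textup{\textbf{(#1)}}}

\tikzset{
 darkdot/.style={circle,draw,fill=black,inner sep=0pt,minimum size=5pt},
 lightdot/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5pt},
 tri/.style={regular polygon,regular polygon sides=3,draw,inner sep=0pt,minimum size=12pt},
 adder/.style={tri,shape border rotate=180,fill=black},
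 copier/.style={tri,fill=white},
 scaler/.style={tri,shape border rotate=180,fill=white}}

\title{Linear relations from matrices:\\ a short proof of the presentation of $\relk$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signal-flow diagram imposes a linear relation between its inputs and its outputs.  Baez and
Erbele listed 31 equations that suffice, over any field $k$, to connect any two diagrams imposing
the same relation: these equations present the PROP $\relk$.  We give a short, self-contained
proof.  The key step is that a matrix fed with unconstrained inputs gives a diagram that depends
only on the image of the matrix, for the same reason that normalized Haar measure is unique.  The
proof uses no Frobenius law, no graph rewriting and no distributive laws between PROPs.  It also
shows that eight of the 31 equations are redundant, and that $\relk$ arises from the PROP of
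matrices by adjoining two generators and three equations.
\end{abstract}

\section{Introduction}
\label{intro}

The signal-flow diagrams of control theory are built from parts that add, duplicate and scale
signals, along with bent wires that allow feedback.  Each diagram stands for a linear relation over
a field $k$, typically the field $\mathbb{R}(s)$ of rational functions.  When do two diagrams stand
for the same relation?  The main theorem of Erbele's dissertation \cite[Sec.~3.2]{Erbele}, which
first appeared in joint work with Baez \cite{BE}, answers this with a complete list of equations.
Bonchi, Soboci\'nski and Zanasi \cite{BSZ} independently found an equivalent list.

Our aim is to prove this theorem, with the same generators and equations and over every field, using
as little as possible.  Besides linear maps, only two components are needed: a source $u$ that emits
an arbitrary signal, and a test $z$ that requires a signal to vanish.  Suppose we attach a source to
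each input of a matrix $A$.  An arbitrary signal absorbs whatever is added to it, and it follows
that the resulting diagram depends only on the image of $A$.  When a test is applied to one output,
we may therefore replace $A$ by a matrix for which that output is either zero or a copy of one
source.  In both cases the test disappears.  This classifies the diagrams without inputs, and
bending wires takes care of the others.

Section~\ref{props} fixes notation.  Section~\ref{matrices} shows that the first 18 equations let us
calculate with matrices, and Section~\ref{presenting} lists the other 13 and proves the theorem.
These sections assume only elementary linear algebra and the definition of a presentation.
Section~\ref{example} runs the proof on a feedback loop.  Section~\ref{related} compares it with
earlier proofs and says where its ingredients come from.

\section{Generators and equations for PROPs}
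\label{props}

A \Define{PROP} is a strict symmetric monoidal category with objects $0,1,2,\dots$ whose monoidal
product $\oplus$ adds objects.  A \Define{PROP morphism} is a strict symmetric monoidal functor that
fixes the objects.  We write $gf$ for `$f$, then $g$', write $1_n$ for the identity of $n$ and $1$
for $1_1$, and write $\sigma \maps 2 \to 2$ for the symmetry.  A \Define{state} is a morphism
$0 \to n$.

The PROP \Define{presented} by some generators and equations consists of the terms built from
generators, identities and $\sigma$ by composition and $\oplus$, modulo those equations and the laws
of a strict symmetric monoidal category; see \cite{BCR}.  Each of its morphisms is a composite of
layers $1_a \oplus g \oplus 1_b$, where $g$ is a generator or $\sigma$.  A PROP morphism out of it
amounts to a choice of images for the generators that obeys the equations.

Fix a field $k$.  In the PROP $\relk$, a morphism $m \to n$ is a \Define{linear relation}, that is,
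a subspace of $k^m \oplus k^n$.  These compose as relations, and $\oplus$ is direct sum.  In
particular, a state $0 \to n$ is a subspace of $k^n$.  The graphs of linear maps form a subPROP
$\vectk$, whose morphisms $m \to n$ we identify with $n \times m$ matrices, empty ones included.

Here are the generators, with their meanings in $\relk$:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{addition} & \mu \maps 2 \to 1 & (x,y) \mapsto x+y \\
\text{zero} & \eta \maps 0 \to 1 & \text{the map } k^0 \to k \\
\text{duplication} & \Delta \maps 1 \to 2 & x \mapsto (x,x) \\
\text{deletion} & \eps \maps 1 \to 0 & \text{the map } k \to k^0 \\
\text{scaling by } c \in k & s_c \maps 1 \to 1 & x \mapsto cx \\
\text{cup} & \cu \maps 2 \to 0 & \text{the two inputs are equal} \\
\text{cap} & \ca \maps 0 \to 2 & \text{the two outputs are equal.}
\end{array}
\]
In \cite{Erbele} the generators $\mu$, $\eta$ and $\eps$ are written $+$, $0$ and $!$.  We keep the
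numbering of the equations used there.

\section{Calculating with matrices}
\label{matrices}

The first 18 equations are evident identities between linear maps.  Here $b, c \in k$ are arbitrary.

\medskip\noindent
\E{1}--\E{3} A commutative monoid:
\[ \mu(\eta \oplus 1) = 1, \qquad \mu(1 \oplus \mu) = \mu(\mu \oplus 1), \qquad \mu\sigma = \mu. \]
\E{4}--\E{6} A cocommutative comonoid:
\[ (\eps \oplus 1)\Delta = 1, \qquad (1 \oplus \Delta)\Delta = (\Delta \oplus 1)\Delta, \qquad
   \sigma\Delta = \Delta. \]
\E{7}--\E{10} The bimonoid laws:
\[ \Delta\mu = (\mu \oplus \mu)(1 \oplus \sigma \oplus 1)(\Delta \oplus \Delta), \qquad
   \Delta\eta = \eta \oplus \eta, \qquad \eps\mu = \eps \oplus \eps, \qquad \eps\eta = 1_0. \]
\E{11}--\E{14} The arithmetic of scalars:
\[ s_{bc} = s_b s_c, \qquad s_{b+c} = \mu(s_b \oplus s_c)\Delta, \qquad s_1 = 1, \qquad
   s_0 = \eta\eps. \]
\E{15}--\E{18} Each scaling is a bimonoid homomorphism:
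\[ \mu(s_c \oplus s_c) = s_c\mu, \qquad s_c\eta = \eta, \qquad
   (s_c \oplus s_c)\Delta = \Delta s_c, \qquad \eps s_c = \eps. \]

We also need the first four generators on $n$ wires at a time.  Let $\eta_n$ and $\eps_n$ be the
$n$-fold direct sums of $\eta$ and $\eps$.  Let $\mu_n \maps 2n \to n$ apply $\mu$ to wires $j$ and
$n+j$ to give wire $j$, for each $j$, and define $\Delta_n \maps n \to 2n$ dually.  The next lemma
is the usual matrix calculus for biproducts.

\begin{lemma}
\label{matrixlemma}
Let $\Q$ be a PROP containing morphisms $\mu, \eta, \Delta, \eps, s_c$ that obey \E{1}--\E{18}.
Then there is a PROP morphism $\iota \maps \vectk \to \Q$ sending each of the linear maps
$\mu, \eta, \Delta, \eps, s_c$ to its namesake.
\end{lemma}

\begin{proof}
Let $\Hm$ consist of the bimonoid homomorphisms in $\Q$, meaning those $f \maps m \to n$ with
\[ f\mu_m = \mu_n(f \oplus f), \qquad f\eta_m = \eta_n, \qquad
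   \Delta_n f = (f \oplus f)\Delta_m, \qquad \eps_n f = \eps_m. \]
These conditions hold for permutations and are preserved by composition and $\oplus$, so $\Hm$ is a
subPROP.  It contains $\mu$ and $\eta$ by \E{1}--\E{3} and \E{7}--\E{10}.  Dually it contains
$\Delta$ and $\eps$, and it contains $s_c$ by \E{15}--\E{18}.

For $f, g \in \Hm(m,n)$ put $f + g = \mu_n(f \oplus g)\Delta_m$.  By \E{1}--\E{6} this makes
$\Hm(m,n)$ a commutative monoid with zero $\eta_n\eps_m$.  By the four conditions above, composition
preserves finite sums on each side.  Define $i_j \maps 1 \to n$ and $p_j \maps n \to 1$ by
\[ i_j = \eta_{j-1} \oplus 1 \oplus \eta_{n-j}, \qquad p_j = \eps_{j-1} \oplus 1 \oplus \eps_{n-j}. \]
By \E{10}, $p_j i_l$ is $1$ if $j = l$ and $0$ otherwise.  Also
$i_j p_j = 0 \oplus \dots \oplus 1 \oplus \dots \oplus 0$, and direct sums of this kind are added
wire by wire, so $\sum_j i_j p_j = 1_n$.

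It follows that a morphism $f$ of $\Hm$ is determined by its \Define{entries} $p_j f i_l$, and that
the entries of a composite are given by matrix multiplication.  Since morphisms of $\Hm$ preserve
$\eta$ and $\eps$, the entries of a direct sum form the corresponding block diagonal matrix.  The
entries of a permutation form its permutation matrix.  Now, for a matrix $A$ over $k$, let
\[ \iota(A) = \sum_{j,l} i_j \, s_{A_{jl}} \, p_l, \tag{$*$} \]
the morphism with entries $s_{A_{jl}}$.  By \E{11}--\E{14}, the map $c \mapsto s_c$ preserves
products, sums, $1$ and $0$.  Comparing entries, we see that $\iota$ is a PROP morphism.  It acts as
claimed on the generators: the entries of $\mu$ and $\Delta$ all equal $1$ by the unit and counit
laws, the only entry of $s_c$ is $s_c$, and $\eta$ and $\eps$ have no entries.
\end{proof}

From now on we write $A$ for $\iota(A)$ and call it a \Define{matrix} in $\Q$.  Any identity between
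composites and direct sums of matrices over $k$ then holds in $\Q$.

\section{Presenting $\relk$}
\label{presenting}

The remaining equations mention the generators turned upside down with cups and caps.  Writing
$\ca_2 = (1 \oplus \ca \oplus 1)\ca$ and $\cu_2 = \cu(1 \oplus \cu \oplus 1)$, these are the terms
\begin{gather*}
 z = \eta^\dagger = \cu(\eta \oplus 1), \qquad u = \eps^\dagger = (\eps \oplus 1)\ca, \qquad
 s_c^\dagger = (\cu \oplus 1)(1 \oplus s_c \oplus 1)(1 \oplus \ca), \\
 \mu^\dagger = (1_2 \oplus \cu)(1_2 \oplus \mu \oplus 1)(\ca_2 \oplus 1), \qquad
 \Delta^\dagger = (\cu_2 \oplus 1)(1_2 \oplus \Delta \oplus 1)(1_2 \oplus \ca).
\end{gather*}
In $\relk$ each $g^\dagger$ is the converse of the relation $g$.  Thus the \Define{cozero}
$z \maps 1 \to 0$ requires its input to be zero, and the \Define{codeletion} $u \maps 0 \to 1$ puts
no condition on its output.

\medskip\noindent
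\E{19}--\E{20} The zigzag laws:
\[ (\cu \oplus 1)(1 \oplus \ca) = 1 = (1 \oplus \cu)(\ca \oplus 1). \]
\E{21}--\E{24} The Frobenius laws:
\begin{gather*}
 (\mu \oplus 1)(1 \oplus \mu^\dagger) = \mu^\dagger\mu = (1 \oplus \mu)(\mu^\dagger \oplus 1), \\
 (\Delta^\dagger \oplus 1)(1 \oplus \Delta) = \Delta\Delta^\dagger
   = (1 \oplus \Delta^\dagger)(\Delta \oplus 1).
\end{gather*}
\E{25}--\E{28} The extra-special laws:
\[ \mu\mu^\dagger = 1, \qquad z\eta = 1_0, \qquad \Delta^\dagger\Delta = 1, \qquad \eps u = 1_0. \]
\E{29}--\E{31} The cup, the cap and division:
\[ \cu(s_{-1} \oplus 1) = z\mu, \qquad \ca = \Delta u, \qquad
   s_c^\dagger = s_{c^{-1}} \quad (c \ne 0). \]

All of these hold in $\relk$.  Each zigzag equates its input with its output.  The three terms in
\E{21}--\E{22} say that the inputs and the outputs have the same sum, and those in \E{23}--\E{24}
say that all four signals agree.  Equations \E{25} and \E{27} hold because $\mu$ is surjective and
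$\Delta$ is injective, while \E{26} and \E{28} hold because there is only one linear relation
$0 \to 0$.  Both sides of \E{29} say $x + y = 0$, both sides of \E{30} say $x = y$, and both sides
of \E{31} say $x = cy$.

\begin{theorem}[Baez and Erbele]
\label{main}
For every field $k$, the generators $\mu, \eta, \Delta, \eps, s_c, \cu, \ca$ and the equations
\E{1}--\E{31} present $\relk$.
\end{theorem}

Let $\Q$ be the PROP they present.  Since the equations hold in $\relk$, there is a PROP morphism
$\Phi \maps \Q \to \relk$ sending each generator to its meaning, and our task is to show that $\Phi$
is bijective on each hom-set.  Formula $(*)$ shows that $\Phi$ sends a matrix in $\Q$ to the same
matrix in $\relk$.

Equations \E{29} and \E{30} give
\[ \cu = z\mu(s_{-1} \oplus 1), \qquad \ca = \Delta u, \tag{$**$} \]
so $\Q$ is generated by the matrices together with $u$ and $z$.  We shall use just three rules about
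$u$ and $z$:
\[ \E{R1}\ \ \eps u = 1_0, \qquad\quad \E{R2}\ \ z\eta = 1_0, \qquad\quad
   \E{R3}\ \ (z\mu \oplus 1)(1 \oplus \Delta u) = s_{-1}. \]
The first two are \E{28} and \E{26}.  The third is \E{19} precomposed with $s_{-1}$ and rewritten
using \E{29} and \E{30}.  As diagrams read from top to bottom, with $\mu, \eta, z$ dark and
$\Delta, \eps, u$ light, the rules are:
\begin{center}
\begin{tikzpicture}[thick]
 \draw (0,0.4) -- (0,-0.4);
 \node[lightdot] at (0,0.4) {};
 \node[lightdot] at (0,-0.4) {};
 \node at (0.9,0) {$=\ 1_0$};

 \draw (3,0.4) -- (3,-0.4);
 \node[darkdot] at (3,0.4) {};
 \node[darkdot] at (3,-0.4) {};
 \node at (3.9,0) {$=\ 1_0$};

 \draw[rounded corners] (6,1) -- (6,0.25) -- (6.6,-0.25);
 \draw[rounded corners] (7.2,0.25) -- (7.8,-0.25) -- (7.8,-1);
 \draw (6.6,-0.85) -- (6.6,-0.25) -- (7.2,0.25) -- (7.2,0.85);
 \node[adder] at (6.6,-0.25) {};
 \node[copier] at (7.2,0.25) {};
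 \node[darkdot] at (6.6,-0.85) {};
 \node[lightdot] at (7.2,0.85) {};
 \node at (8.4,0) {$=$};
 \draw (9.4,1) -- (9.4,-1);
 \node[scaler] at (9.4,0) {$\scriptstyle -1$};
\end{tikzpicture}
\end{center}

We begin with two consequences.  If one copy of an arbitrary signal is zero, so is the other; and an
arbitrary signal absorbs whatever is added to it.

\begin{lemma}
\label{derived}
In $\Q$ we have \textup{(a)} $(z \oplus 1)\Delta u = \eta$ and
\textup{(b)} $\mu(u \oplus 1) = u\eps$.
\end{lemma}

\begin{proof}
Precomposing \E{R3} with $\eta$ gives (a).

For (b), put $t = \mu(u \oplus 1)$.  Postcomposing \E{R3} with $\eps$ gives
$z\mu(1 \oplus u) = \eps$, so $zt = \eps$ by commutativity.  Associativity gives
$\mu(t \oplus 1) = t\mu$, and therefore $z\mu(t \oplus 1) = \eps\mu = \eps \oplus \eps$.  Now
precompose \E{R3} with $t$:
\[ s_{-1}t = \bigl(z\mu(t \oplus 1) \oplus 1\bigr)(1 \oplus \Delta u)
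           = (\eps \oplus \eps \oplus 1)(1 \oplus \Delta u) = u\eps. \]
Thus $t = s_{-1}u\eps$.  The unit law then gives $u = t\eta = s_{-1}u$, so $t = u\eps$.
\end{proof}

Write $u_r \maps 0 \to r$ for the direct sum of $r$ copies of $u$.

\begin{lemma}
\label{image}
If matrices $A \maps r \to n$ and $B \maps q \to n$ have the same image in $k^n$, then
$Au_r = Bu_q$ in $\Q$.
\end{lemma}

\begin{proof}
We compute the sum of these two states in two ways.  Placing $r$ copies of Lemma~\ref{derived}(b)
side by side gives $\mu_r(u_r \oplus 1_r) = u_r\eps_r$.  The columns of $B$ lie in the image of $A$,
so $B = AC$ for some matrix $C$.  Hence
\[ \mu_n(Au_r \oplus Bu_q) = A\mu_r(u_r \oplus Cu_q) = Au_r\,\eps_r C u_q
   = Au_r\,\eps_q u_q = Au_r, \]
where the last step is \E{R1}.  Exchanging the roles of $A$ and $B$ gives
$\mu_n(Bu_q \oplus Au_r) = Bu_q$.  The two left sides agree because $\mu_n$ is commutative.
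\end{proof}

So for each subspace $V \subseteq k^n$ we may define a state of $\Q$ by
\[ [V] = Au_r, \qquad \text{where $A \maps r \to n$ is any matrix with image $V$.} \]
Clearly $\Phi[V] = V$.

\begin{lemma}
\label{states}
Every state of $\Q$ equals $[V]$ for some subspace $V$.
\end{lemma}

\begin{proof}
Since permutations are matrices, every morphism of $\Q$ is a composite of matrices and layers of the
forms $u \oplus 1_n$ and $z \oplus 1_n$.  As $1_0 = [k^0]$, it suffices to show that each of these
takes a state $[V]$ to another state of this form.  For a matrix $M$ and for $u \oplus 1_n$, the
definition gives
\[ M[V] = [MV], \qquad (u \oplus 1_n)[V] = [k \oplus V]. \]
For the last kind of layer, given $V \subseteq k \oplus k^n$, let $W = \{x : (0,x) \in V\}$ and
choose a matrix $A \maps r \to n$ with image $W$.  We claim that $(z \oplus 1_n)[V] = [W]$.

If the first coordinate vanishes on $V$, then $V$ is the image of $\eta \oplus A$, and \E{R2} gives
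\[ (z \oplus 1_n)[V] = z\eta \oplus Au_r = [W]. \]
Otherwise, as $k$ is a field, $V$ contains a vector $(1,v)$.  This vector and $\{0\} \oplus W$ span
$V$, so $V$ is the image of
\[ \begin{pmatrix} 1 & 0 \\ v & A \end{pmatrix} = (1 \oplus N)(\Delta \oplus 1_r),
   \qquad \text{where } N = \begin{pmatrix} v & A \end{pmatrix}. \]
Then Lemma~\ref{derived}(a) gives
\[ (z \oplus 1_n)[V] = N\bigl((z \oplus 1)\Delta u \oplus u_r\bigr) = N(\eta \oplus u_r)
   = Au_r = [W]. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction on $m$ that $\Phi \maps \Q(m,n) \to \relk(m,n)$ is bijective for all $n$.  For
$m = 0$ this follows from Lemma~\ref{states} and the equation $\Phi[V] = V$.

For the inductive step we bend one wire.  In either PROP, given $f \maps 1+m \to n$ and
$g \maps m \to 1+n$, put
\[ f^\sharp = (1 \oplus f)(\ca \oplus 1_m) \maps m \to 1+n, \qquad
   g^\flat = (\cu \oplus 1_n)(1 \oplus g) \maps 1+m \to n. \]
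Both operations commute with $\Phi$, and $(f^\sharp)^\flat = f$ by \E{19}.  If
$\Phi f_1 = \Phi f_2$, then $f_1^\sharp = f_2^\sharp$ by induction, so $f_1 = f_2$.  If
$L \maps 1+m \to n$ is a linear relation, then $L^\sharp = \Phi g$ for some $g$ by induction, so
$L = \Phi(g^\flat)$.
\end{proof}

The proof used only some of the equations, so it gives more than we asked for.

\begin{corollary}
\label{small}
Equations \E{20}--\E{25}, \E{27} and \E{31} may all be omitted from Theorem~\ref{main}.  Moreover,
$\relk$ is presented by the generators $\mu, \eta, \Delta, \eps, s_c, u, z$ and the equations
\E{1}--\E{18} and \E{R1}--\E{R3}.
\end{corollary}

\begin{proof}
Beyond \E{1}--\E{18}, the only equations we used in $\Q$ were \E{19}, \E{26} and \E{28}--\E{30}.
This proves the first claim.  For the second, define $\cu$ and $\ca$ by $(**)$.  Precomposing \E{R3}
with $s_{-1}$ gives \E{19}, and the proofs of Lemmas~\ref{derived}--\ref{states} and of the theorem
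apply word for word.
\end{proof}

\section{An example}
\label{example}

Consider a loop that multiplies its output by $c$ and adds the result to its input:
\[ F = (\cu \oplus 1)(1 \oplus \Delta\mu)(1 \oplus s_c \oplus 1)(\ca \oplus 1) \maps 1 \to 1. \]
Bend the input down, and replace the cup and both caps using $(**)$.  There are now two sources: one
for the input $x$, and one for the signal $w$ that is fed back.  The output is $y = x + cw$, and the
cup tests whether $y - w$ vanishes.  Listing the wires in the order $y - w$, $x$, $y$, we get
\[ F^\sharp = (z \oplus 1_2)\begin{pmatrix} 1 & c-1 \\ 1 & 0 \\ 1 & c \end{pmatrix}u_2
            = (z \oplus 1_2)\begin{pmatrix} 1 & 0 \\ 1 & 1-c \\ 1 & 1 \end{pmatrix}u_2
            = \begin{pmatrix} 1-c \\ 1 \end{pmatrix}u. \]
The second step is Lemma~\ref{image}, and the third is the last calculation in Lemma~\ref{states}.
If $c \ne 1$, Lemma~\ref{image} lets us divide the remaining column by $1-c$, and bending the wire
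back gives the familiar closed-loop gain $F = s_{1/(1-c)}$.  If $c = 1$ we find
$F^\sharp = \eta \oplus u$, so $F = uz$: the input must vanish and the output is arbitrary.

\section{Related work}
\label{related}

Theorem~\ref{main} is due to Baez and Erbele \cite{BE,Erbele}.  Their proof has two inductions on
diagrams.  The first treats linear maps and has eleven cases.  The second writes a relation as the
kernel of a matrix and moves $\Delta^\dagger$ and $\mu^\dagger$ through the layers of that matrix,
with several levels of subcases.  They then check each kind of row operation to reach a unique
standard form.  Our individual identities can be found in their work: \E{R3} is displayed in
\cite[Sec.~1.2]{Erbele}, Lemma~\ref{derived}(b) is their derived equation \E{D7}, and
Lemma~\ref{derived}(a) is a special case of their \E{D6}.  They obtain these last two from the
Frobenius laws.  They also note that some of their equations are redundant, including one Frobenius
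law of each pair.  The main saving here comes from proving uniqueness first.  Once Lemma~\ref{image}
is available, we can choose a convenient matrix instead of moving anything through an inconvenient
one.

Bonchi, Soboci\'nski and Zanasi \cite{BSZ} use distributive laws to present the PROPs of spans and
cospans of matrices, which involves computing kernels diagrammatically, and then exhibit $\relk$ as
a pushout.  The description of a subspace by a spanning set is one of their two canonical forms.
Their longer route also yields presentations of the intermediate PROPs over any principal ideal
domain, which we do not treat.  Fong and Zanasi \cite{FZ} generalize the pushout.  The presentation
this gives has an equation for every pullback and pushout square, so the passage to a list such as
\E{1}--\E{31} remains a separate task.  Paix\~ao, Rufino and Soboci\'nski \cite{PRS} give a
different system of axioms, designed for calculation.

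Closest to our proof in outline is Kissinger's direct proof of completeness for the phase-free
ZX-calculus \cite[Sec.~3]{Kissinger}, which up to scalars is the case $k = \mathbb{F}_2$.  He too
passes to states and describes them by spanning sets.  He starts from the spider rules, which package
the Frobenius and special laws.  He reaches a normal form by a terminating graph-rewriting procedure,
and changes the spanning set by diagrammatic elementary operations.  Lemmas~\ref{states}
and~\ref{image} replace those two steps, work over every field, and need no spider theorem.  The
notation of a subspace as $Au_r$, and its independence of $A$, also appear in the work of Stein,
Zanasi, Piedeleu and Samuelson \cite{SZPS}, who take the presentation of affine relations as known.

The remaining ingredients are classical.  Lemma~\ref{matrixlemma} combines Fox's observation that
comonoids yield products \cite{Fox} with the matrix calculus of biproducts
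\cite[Sec.~VIII.2]{MacLane}; see Wadsley and Woods \cite{WW} for the PROP of matrices over a
commutative rig.  In the language of Hopf algebras, Lemma~\ref{derived}(b) and \E{R1} say that $u$ is
a normalized integral.  The proof of Lemma~\ref{image} adapts the standard argument that a normalized
integral, or a Haar probability measure, is unique.  Rule \E{R3} is the formula for the antipode in
terms of integrals, from the theory begun by Larson and Sweedler \cite{LS}.  Collins and Duncan
\cite{CD} develop this theory in symmetric monoidal categories, deriving the antipode formula from
integrals and Frobenius structures from nondegenerate ones.  Lemma~\ref{derived} goes in the opposite
direction, and the redundancy of the Frobenius laws is to be expected from their results.  What we
contribute is the observation that these few facts already prove the whole presentation theorem.  We
have not seen this argument, or the second presentation in Corollary~\ref{small}, in the literature.

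\section{Conclusions}
\label{conclusions}

Three rules separate linear relations from matrices, and each has a clear role in the proof.  Rule
\E{R1} discards a source that is not needed.  Rule \E{R2} discards a test that is already satisfied.
Rule \E{R3} cancels a source against a test, makes sources absorbing, and lets wires bend.  Every
other equation between signal-flow diagrams follows from these and matrix arithmetic.

\begin{thebibliography}{99}

\bibitem{BCR} J.~C. Baez, B.~Coya and F.~Rebro, Props in network theory,
\textsl{Theory Appl. Categ.} \textbf{33} (2018), 727--783.  arXiv:1707.08321.

\bibitem{BE} J.~C. Baez and J.~Erbele, Categories in control,
\textsl{Theory Appl. Categ.} \textbf{30} (2015), 836--881.  arXiv:1405.6881.

\bibitem{BSZ} F.~Bonchi, P.~Soboci\'nski and F.~Zanasi, Interacting Hopf algebras,
\textsl{J. Pure Appl. Algebra} \textbf{221} (2017), 144--184.  arXiv:1403.7048.

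\bibitem{CD} J.~Collins and R.~Duncan, Hopf-Frobenius algebras and a simpler Drinfeld double,
in \textsl{Proceedings of QPL 2019}.  arXiv:1905.00797.

\bibitem{Erbele} J.~M. Erbele, \textsl{Categories in Control: Applied PROPs}, Ph.D. dissertation,
University of California, Riverside, 2016.  arXiv:1611.07591.

\bibitem{FZ} B.~Fong and F.~Zanasi, Universal constructions for (co)relations: categories, monoidal
categories, and props, \textsl{Log. Methods Comput. Sci.} \textbf{14}(3:14) (2018).
arXiv:1710.03894.

\bibitem{Fox} T.~Fox, Coalgebras and Cartesian categories,
\textsl{Comm. Algebra} \textbf{4} (1976), 665--667.

\bibitem{Kissinger} A.~Kissinger, Phase-free ZX diagrams are CSS codes (\dots or how to graphically
grok the surface code), 2022.  arXiv:2204.14038.

\bibitem{LS} R.~G. Larson and M.~E. Sweedler, An associative orthogonal bilinear form for Hopf
algebras, \textsl{Amer. J. Math.} \textbf{91} (1969), 75--94.

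\bibitem{MacLane} S.~Mac~Lane, \textsl{Categories for the Working Mathematician}, 2nd ed.,
Springer, 1998.

\bibitem{PRS} J.~Paix\~ao, L.~Rufino and P.~Soboci\'nski, High-level axioms for graphical linear
algebra, \textsl{Sci. Comput. Program.} \textbf{218} (2022), 102791.

\bibitem{SZPS} D.~Stein, F.~Zanasi, R.~Piedeleu and R.~Samuelson, Graphical quadratic algebra, 2024.
arXiv:2403.02284.

\bibitem{WW} S.~Wadsley and N.~Woods, PROPs for linear systems, 2015.  arXiv:1505.00048.

\end{thebibliography}

\end{document}
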